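\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zf}{\mathbf{ZF}}
\newcommand{\zfc}{\mathbf{ZFC}}
\newcommand{\izf}{\mathbf{IZF}}
\newcommand{\czf}{\mathbf{CZF}}
\newcommand{\czfc}{\mathbf{CZF}_{CR}}
\newcommand{\dc}{\mathbf{DC}}
\newcommand{\rdc}{\mathbf{RDC}}
\newcommand{\rrs}{\mathbf{RRS}}
\newcommand{\pax}{\mathbf{PAx}}
\newcommand{\vhod}{V{=}\mathrm{HOD}}
\newcommand{\ser}{\operatorname{Ser}}
\newcommand{\at}{\operatorname{At}}
\newcommand{\fr}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\both}[3]{#1 : #2 \rightleftarrows #3}
\newcommand{\cat}{{}^\frown}

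\title{CZF does not Prove the Relation Reflection Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Constructive set theory has two standard forms of dependent choice:
$\dc$, for a relation on a set, and $\rdc$, for a relation on a class.
Over $\zf$ they are equivalent. Aczel showed that over $\czf$ the
difference between them is a choice free principle, the \emph{relation
reflection scheme}, $\rrs$, which is a theorem of $\zf$. Assuming that
$\zf$ is consistent, we show that $\rrs$ is not a theorem of $\czf$.
It remains unprovable after adding any one sentence consistent with
$\zf + \vhod$. In particular $\rdc$ does not follow from $\dc$, from
the presentation axiom, or even from the full axiom of choice together
with power set. The same method shows that collection and replacement
together do not imply strong collection.
\end{abstract}

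\section{Introduction}
\subsection{Dependent Choices}

Most constructive mathematicians reject the full axiom of choice, but
accept that one may make an infinite sequence of choices, each
depending on the one before. In set theory this can be stated in two
ways, according to whether the choices are made from a set or from a
class.

\begin{definition}
The axiom of \emph{dependent choices}, $\dc$, states that if
$(\forall x \in a)(\exists y \in a)\,\langle x,y\rangle \in r$ and
$x_0 \in a$, then there is $f : \omega \rightarrow a$ with $f(0) = x_0$
and $\langle f(n), f(n+1) \rangle \in r$ for all $n \in \omega$.
\end{definition}

For formulae $\phi(x)$ and $\psi(x,y)$, which may have further free
variables, write $\ser(\phi,\psi)$ for
\[
(\forall x)\,(\phi(x) \rightarrow (\exists y)\,(\phi(y) \wedge \psi(x,y))).
\]

\begin{definition}
The scheme of \emph{relativised dependent choices}, $\rdc$, states that
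if $\ser(\phi,\psi)$ and $\phi(x_0)$, then there is a function $f$ on
$\omega$ with $f(0) = x_0$ such that $\phi(f(n))$ and
$\psi(f(n),f(n+1))$ for all $n \in \omega$.
\end{definition}

Both principles hold in the type theoretic interpretation of
constructive set theory \cite{aczel82}. So does the \emph{presentation
axiom}, $\pax$, which says that every set is a surjective image of a
set over which choice holds, and which implies $\dc$.

In \cite{aczel08} Aczel isolated the part of $\rdc$ that concerns the
passage from classes to sets.

\begin{definition}
The \emph{relation reflection scheme}, $\rrs$, states that if
$\ser(\phi,\psi)$ and $(\forall x \in a)\,\phi(x)$, then there is a set
$b \supseteq a$ such that
\[
(\forall x \in b)\,(\phi(x) \wedge (\exists y \in b)\,\psi(x,y)).
\]
\end{definition}

He proved that every instance of $\rrs$ is a theorem of $\zf$, and that
constructively $\rdc$ is equivalent to $\dc + \rrs$. He also applied
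$\rrs$ to coinductive definitions of classes.

\subsection{$\czf$ and its Collection Schemes}
\label{theories}

Our language has the relations $\in$ and $=$, the connectives
$\bot,\wedge,\vee,\rightarrow$, and both quantifiers. Negation and
bounded quantifiers are abbreviations. We write $\both{\chi}{a}{b}$ for
\[
(\forall x \in a)(\exists y \in b)\,\chi(x,y) \;\wedge\;
(\forall y \in b)(\exists x \in a)\,\chi(x,y).
\]

\begin{definition}[\cite{aczel78,aczelrathjen}]
$\czf$ is based on intuitionistic logic. Its axioms are:
\begin{enumerate}
\item Extensionality, Pairing, Union and Strong Infinity
\item Bounded Separation
\item $\in$-induction, for all formulae
\item Strong Collection:
$(\forall x \in a)(\exists y)\,\chi \rightarrow (\exists b)\,(\both{\chi}{a}{b})$
\item Subset Collection, where $\chi$ may contain $u$:
\[
(\exists c)(\forall u)\,((\forall x \in a)(\exists y \in b)\,\chi
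\rightarrow (\exists d \in c)\,(\both{\chi}{a}{d}))
\]
\end{enumerate}
\end{definition}

Strong Collection has two familiar weakenings. \emph{Replacement} is
obtained by writing $\exists ! y$ in the hypothesis, and
\emph{Collection} by keeping only the first conjunct of
$\both{\chi}{a}{b}$ in the conclusion.

Power Set and Strong Collection together imply Subset Collection: take
$c$ to be the power set of $b$, and apply Strong Collection to
$y \in b \wedge \chi$. Adding Power Set and full Separation to $\czf$
gives $\izf$, and adding excluded middle gives $\zf$.

\subsection{Known Relations between these Principles}

In $\zf$ one proves $\rrs$ by adding to $a$ all witnesses of least
rank, and repeating this $\omega$ times. Constructively there need not
be a least rank. Strong Collection still performs each single step, but
it does not single out a result, so there is no operation to iterate.

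The usual models do not turn this difficulty into an independence
proof. Classical models of $\czf$ satisfy $\zf$, the type theoretic
interpretation satisfies $\rdc$, and Heyting valued models over set
generated frames preserve $\rrs$ \cite{aczel08}.

Several neighbouring implications are known to fail. Friedman and
\v{S}\v{c}edrov showed in \cite{fs85} that Replacement does not imply
Collection over the other axioms of $\izf$. Lubarsky showed in
\cite{lubarsky05} that $\czf$ with full Separation does not prove the
reflection principle for formulae, using a model in which Power Set
fails. On the classical side, Jensen showed that countable choice does
not imply $\dc$ (see chapter 8 of \cite{jechac}). S.~Friedman, Gitman
and Kanovei showed in \cite{fgk} that the class form of dependent
choice is unprovable in $\zfc$ formulated with Collection but without
Power Set. There the omission of Power Set cannot be avoided.

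As far as we know, it has remained undecided whether $\czf$ proves
$\rrs$, and whether $\dc$ or $\pax$ implies $\rdc$ over $\czf$. We
answer these questions negatively in theorem \ref{main}. The answer
stays the same in the presence of Power Set, the axiom of choice, or
any other finite list of theorems of $\zfc$. In theorem \ref{second}
we separate Strong Collection from its two weakenings in the same
generality.

\subsection{Models with Two Levels}

Our use of two levels comes from Swan's proof in \cite{swan} that $\czf$ lacks the
existence property. Following \cite{fs85}, he uses models with two
levels, arranged so that whatever holds at the lower level also holds
in an ordinary model at the upper level. His main idea is to place two
differently restricted models inside a common one. Each has to supply
its own witness for an existential statement, and both witnesses remain
valid in the common model. He then uses a supply of atoms to show that
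the two witnesses cannot agree.

We have a similar configuration, with a whole family of restricted models,
each having a private supply of atoms. To collect witnesses for a set
of existential statements, we obtain each witness from a different
member of the family and transfer all of them to a common model.
Witnesses obtained in this way cannot link up into an infinite sequence
of dependent choices. We will not need realizability.

Some other ingredients are also borrowed. Well founded trees were used
as supports by Jensen and in \cite{fgk}. Kripke models whose domains
are classical models of set theory were studied by Iemhoff and Passmann
\cite{iemhoff,iemhoffpassmann}, who verify restricted forms of Strong
Collection in them. Our forcing clauses are those of topological
semantics, and the generic real number in section \ref{reals} is
familiar from \cite{fourmanhyland} and \cite{lubarskyrathjen}.

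\section{Outline of the Proof}

The model has upper worlds and lower worlds. An upper world is a
classical structure $V_\lambda$. We arrange that one fixed formula
defines a set $X_\lambda$ in $V_\lambda$, and that every set occurs as
$X_\lambda$ for arbitrarily large $\lambda$.

A lower world has the whole universe as its domain, and comes with a
class of sets called its supports. A statement can hold there only if,
for some support $S$, it holds in all large upper worlds with
$S \subseteq X_\lambda$. Bounded formulae, and any sentence fixed in
advance, keep their classical meaning. However, the supports become
visible through a formula of higher complexity.

We then take the supports to be the well founded subtrees of a class
sized tree without leaves. This tree is definable at the lower world,
and every node has a successor. A set can only be forced to lie inside
the tree if it is a support, so $\rrs$ is not forced. Strong Collection
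holds because the supply of atoms can be split into as many disjoint
parts as we need.

\section{The Upper Worlds}
\label{upper}

Fix a sentence $\sigma$. We assume that Extensionality, Pairing, Union,
Strong Infinity and Power Set are among its conjuncts. Our background
theory is the classical theory $\zf + \vhod + \sigma$. All classes are
definable classes, and assertions about arbitrary formulae are schemes.

We use two standard facts, for which see \cite{jechst}. The first is
the reflection theorem: any finite list of formulae is absolute between
$V$ and $V_\lambda$ for arbitrarily large limit ordinals $\lambda$. The
second is that $\vhod$ provides a surjection $G$ from the ordinals onto
$V$ that is definable without parameters. In particular we may choose
elements from nonempty classes.

Put $F(\eta + 1) := G(\alpha)$ when $\eta$ is the G\"odel code of the
pair $(\alpha,\beta)$, and let $F$ be $\emptyset$ at other ordinals.
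Then $F$ takes each value at arbitrarily large successor ordinals. Let
$\Phi(\eta,y)$ be a formula defining $F(\eta) = y$, and let $\Sigma$ be
the finite set of subformulae of $\sigma$ and $\Phi$. Fix also a
recursive enumeration of the axioms of $\zf$.

\begin{definition}
For $k \in \omega$, let $C_k$ be the class of limit ordinals
$\mu > \omega$ such that $V_\mu$ satisfies the first $k$ axioms of
$\zf$ and every formula in $\Sigma$ is absolute between $V$ and
$V_\mu$.

Let $U_k$ be the class of $\lambda \in C_k$ such that the order type
$\eta$ of $C_k \cap \lambda$ is a successor ordinal and
$F(\eta) \in V_\lambda$. For such $\lambda$ put $X_\lambda := F(\eta)$.
\end{definition}

Satisfaction in set structures is definable, so ``$\mu \in C_k$'' is a
single formula with free variables $\mu$ and $k$. Hence we may let
$\theta(s,k)$ be the formula
\begin{multline*}
(\exists c,\eta,y)\,\bigl((\forall \mu)\,(\mu \in c \leftrightarrow \mu \in C_k)
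\;\wedge\; \eta \text{ is the order type of } c \\
\wedge\; \Phi(\eta,y) \;\wedge\; s \in y\bigr).
\end{multline*}
Note that $k$ is a variable of $\theta$. This will let us choose its
value after a derivation involving $\theta$ has been given.

\begin{lemma}
\label{coding}
For every sufficiently large natural number $k$, the background theory
proves the following.
\begin{enumerate}
\item For every set $X$ there are arbitrarily large $\lambda \in U_k$
with $X_\lambda = X$.
\item If $\lambda \in U_k$ and $s \in V_\lambda$, then
$V_\lambda \models \theta(s,k)$ if and only if $s \in X_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, the reflection theorem shows that $C_k$ is a proper class. Let
$\eta \mapsto \lambda_\eta$ be its increasing enumeration, so that
$C_k \cap \lambda_\eta$ has order type $\eta$. There are arbitrarily
large successor ordinals $\eta$ with $F(\eta) = X$, and
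$X \in V_{\lambda_\eta}$ once $\eta$ is large enough.

For 2, the formula $\mu \in C_k$ says that $\mu$ is a limit ordinal
above $\omega$ and that there is a set $z = V_\mu$ satisfying the first
$k$ axioms, with
\[
\bigwedge_{\chi \in \Sigma} (\forall \vec x \in z)\,
(\chi^z(\vec x) \leftrightarrow \chi(\vec x)).
\]
Here $\chi^z$ is the relativisation of $\chi$ to $z$. Once $V_\lambda$
satisfies a certain finite part of $\zf$, it computes correctly the
sets $V_\mu$ for $\mu < \lambda$, satisfaction in set structures, and
order types. Take $k$ large enough to include this part. Each $\chi^z$
is bounded, and each $\chi \in \Sigma$ is absolute because
$\lambda \in C_k$. So the formula $\mu \in C_k$ defines
$C_k \cap \lambda$ in $V_\lambda$.

This set has a largest element, so it belongs to $V_\lambda$, as does
its order type $\eta$. Since $\Phi \in \Sigma$ and
$F(\eta) \in V_\lambda$, the unique $y$ with
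$V_\lambda \models \Phi(\eta,y)$ is $X_\lambda$.
\end{proof}

From now on $k$ is a natural number for which lemma \ref{coding} holds.

\section{The Model $M(\fr)$}
\subsection{Definitions}

\begin{definition}
A \emph{frame} $\fr$ consists of a nonempty class $P$, a class $\cX$,
and uniformly definable classes $I_p$ for $p \in P$, such that
\begin{enumerate}
\item $I_p$ contains $\emptyset$ and is closed under subsets and binary
unions
\item every member of $I_p$ is a subset of some member of $\cX$
\end{enumerate}
The members of $I_p$ are called the \emph{supports} at $p$.
\end{definition}

The \emph{lower worlds} of $M(\fr)$ are the elements $p$ of $P$, each
with domain $D_p := V$. The \emph{upper worlds} are the
$\lambda \in U_k$ with $X_\lambda \in \cX$, each with domain
$D_\lambda := V_\lambda$. We regard the two kinds of world as disjoint.
For a set $S$ and an ordinal $\delta$, put
\[
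N(S,\delta) := \{ q \in P \mid S \in I_q \} \;\cup\;
\{ \lambda \text{ upper} \mid \lambda > \delta \text{ and } S \subseteq X_\lambda \}.
\]
The \emph{neighbourhoods} of a lower world $p$ are the classes
$N(S,\delta)$ with $S \in I_p$. The only neighbourhood of an upper
world $\lambda$ is $\{\lambda\}$. Thus a world belongs to each of its
neighbourhoods.

\begin{proposition}
\label{nbhd}
\begin{enumerate}
\item $N(S,\delta) \cap N(S',\delta') = N(S \cup S', \max(\delta,\delta'))$.
In particular, enlarging $S$ or $\delta$ shrinks $N(S,\delta)$.
\item A neighbourhood includes a neighbourhood of each world in it.
\item Every neighbourhood contains an upper world.
\end{enumerate}
\end{proposition}

\begin{proof}
Part 1 follows from the first condition on frames. For 2, the class
$N(S,\delta)$ is itself a neighbourhood of each lower world it
contains. Part 3 follows from the second condition on frames and part 1
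of lemma \ref{coding}.
\end{proof}

We now define $w \Vdash \chi$, for a world $w$ and a sentence $\chi$
with parameters in $D_w$. Whenever a neighbourhood is mentioned
together with a sentence, we require the parameters of the sentence to
lie in the domain of every world in the neighbourhood. This can always
be arranged by increasing $\delta$.

No world forces $\bot$, and the other clauses are as follows.
\begin{eqnarray*}
w \Vdash a \in b & \text{iff} & a \in b \\
w \Vdash a = b & \text{iff} & a = b \\
w \Vdash \chi \wedge \xi & \text{iff} & w \Vdash \chi \text{ and } w \Vdash \xi \\
w \Vdash \chi \vee \xi & \text{iff} & w \Vdash \chi \text{ or } w \Vdash \xi \\
w \Vdash \chi \rightarrow \xi & \text{iff} &
  w \text{ has a neighbourhood } N \text{ such that} \\
& & \qquad \text{for all } v \in N,\ v \Vdash \chi \text{ implies } v \Vdash \xi \\
w \Vdash (\exists x)\,\chi(x) & \text{iff} &
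  w \Vdash \chi(a) \text{ for some } a \in D_w \\
w \Vdash (\forall x)\,\chi(x) & \text{iff} &
  w \text{ has a neighbourhood } N \text{ such that} \\
& & \qquad \text{for all } v \in N \text{ and } a \in D_v,\ v \Vdash \chi(a)
\end{eqnarray*}

Neighbourhoods are specified by sets, so for each formula this is a
first order definition in the background theory. At an upper world the
clauses reduce to the classical ones, so
\[
\lambda \Vdash \chi \quad\text{iff}\quad V_\lambda \models \chi .
\]
We write $N \Vdash \chi$ when every world in $N$ forces $\chi$. A
formula is \emph{valid} if every world forces its universal closure.

The next proposition passes truth from a lower world to the worlds near
it.

\begin{proposition}
\label{open}
If $w \Vdash \chi$, then $N \Vdash \chi$ for some neighbourhood $N$ of
$w$.
\end{proposition}

\begin{proof}
We use induction on $\chi$. The atomic cases, $\bot$ and disjunction are
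immediate. For a conjunction, intersect two neighbourhoods. For an
existential formula, apply the induction hypothesis to a witness,
taking a neighbourhood whose domains contain that witness. For an
implication or a universal formula, the neighbourhood in the defining
clause works, by part 2 of proposition \ref{nbhd}.
\end{proof}

\subsection{First Order Logic}

\begin{proposition}
\label{logic}
Suppose that $\chi$ is derivable from $\xi_1,\ldots,\xi_n$ in
intuitionistic predicate logic with equality. Under any assignment of
values in $D_w$ to the free variables, if $w$ forces each $\xi_i$ then
$w$ forces $\chi$.
\end{proposition}

\begin{proof}
We use induction on natural deduction derivations, for all worlds and
assignments at once. The rules for $\bot$, $\wedge$, $\vee$ and
$\exists$ are sound because their clauses refer only to $w$, and $D_w$
is nonempty. The rules for equality are sound because it is interpreted
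as identity. The elimination rules for $\rightarrow$ and $\forall$ are
sound because $w$ belongs to each of its neighbourhoods.

For the two remaining introduction rules, proposition \ref{open} gives
a neighbourhood $N$ of $w$ that forces all the undischarged
assumptions. We may suppose that its domains contain the finitely many
values assigned. Applying the induction hypothesis at each $v \in N$
shows that $N$ satisfies the defining clause for the conclusion.
\end{proof}

We will use this without further comment. Note also that, by the
clauses for $\forall$ and $\rightarrow$, a formula
$\chi \rightarrow \xi$ is valid provided that for every world $w$ and
all parameters in $D_w$, $w \Vdash \chi$ implies $w \Vdash \xi$.

\begin{proposition}
\label{bounded}
Suppose that $a$ and the parameters of $\chi$ lie in $D_w$.
\begin{enumerate}
\item $w \Vdash (\exists x \in a)\,\chi(x)$ if and only if
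$w \Vdash \chi(x)$ for some $x \in a$.
\item $w \Vdash (\forall x \in a)\,\chi(x)$ if and only if there is a
single neighbourhood $N$ of $w$ such that $N \Vdash \chi(x)$ for all
$x \in a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part 1 holds because $D_w$ is transitive. For the forward direction of
2, take $N \Vdash (\forall x \in a)\,\chi(x)$ by proposition
\ref{open}, and instantiate at each world of $N$.

For the converse, shrink $N$ so that its domains contain $a$ and the
parameters. Let $v \in N$ and $x \in D_v$. If $x \in a$ then
$v \Vdash \chi(x)$, and otherwise no world forces $x \in a$. In both
cases $v \Vdash x \in a \rightarrow \chi(x)$.
\end{proof}

\begin{proposition}
\label{absolute}
Let $\chi(\vec x)$ be a bounded formula or a member of $\Sigma$. For
every world $w$ and all $\vec a \in D_w$, we have
$w \Vdash \chi(\vec a)$ if and only if $\chi(\vec a)$ is true in $V$.
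\end{proposition}

\begin{proof}
At upper worlds this holds because $V_\lambda$ is transitive and
$\lambda \in C_k$. For a lower world $p$ we use induction on $\chi$,
noting that the formulae in question are closed under subformulae.
Since $D_p = V$, the cases other than $\rightarrow$ and $\forall$ are
immediate.

By the induction hypothesis, the two sides of an implication have their
true values at every world, and so the implication does too. If
$p \Vdash (\forall x)\,\xi(x)$, then $p \Vdash \xi(a)$ for every set
$a$, so $(\forall x)\,\xi(x)$ is true. Conversely, if it is true, then
every world $v$ whose domain contains the parameters forces $\xi(a)$
for all $a \in D_v$. Hence $p \Vdash (\forall x)\,\xi(x)$.
\end{proof}

\subsection{Soundness Theorems}

\begin{theorem}
\label{sound}
For any frame $\fr$, the sentence $\sigma$ and all instances of Bounded
Separation and $\in$-induction are valid in $M(\fr)$.
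\end{theorem}

\paragraph{The sentence $\sigma$}
It is true in $V$ and belongs to $\Sigma$, so proposition
\ref{absolute} applies. This also covers Extensionality, Pairing,
Union, Strong Infinity and Power Set.

\paragraph{Bounded Separation}
Let $\chi$ be bounded, and let $a$ and the parameters of $\chi$ lie in
$D_w$. Then $b := \{ x \in a \mid \chi(x) \}$ lies in $D_w$. The
sentence
\[
(\forall x \in b)\,(x \in a \wedge \chi(x)) \;\wedge\;
(\forall x \in a)\,(\chi(x) \rightarrow x \in b)
\]
is bounded and true, so $w$ forces it.

\paragraph{$\in$-Induction}
Every $V_\lambda$ satisfies $\in$-induction, so it is enough to consider
a lower world $p$ forcing
\[
(\forall x)\,((\forall y \in x)\,\chi(y) \rightarrow \chi(x)).
\]
Let $N = N(S,\delta)$ be a neighbourhood of $p$ forcing this sentence.
Every upper world in $N$ then satisfies $(\forall x)\,\chi(x)$.

We show by $\in$-induction on $a$, in the background theory, that every
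lower world $q \in N$ forces $\chi(a)$. Choose $\delta' \geq \delta$
with $a \in V_{\delta'}$. Then $N(S,\delta')$ is a neighbourhood of $q$
included in $N$. For each $y \in a$, its upper worlds force $\chi(y)$
by the previous paragraph, and its lower worlds do so by the induction
hypothesis. By proposition \ref{bounded},
$q \Vdash (\forall y \in a)\,\chi(y)$, and so $q \Vdash \chi(a)$.

Thus $N$ witnesses $p \Vdash (\forall x)\,\chi(x)$. \qed

\medskip

Strong Collection needs a further condition on the frame.

\begin{definition}
A frame \emph{splits} if for every $p \in P$, every $S \in I_p$ and
every ordinal $\kappa$, there is a family $(q_i)_{i < \kappa}$ of lower
worlds such that
\begin{enumerate}
\item $S \in I_{q_i}$ for all $i < \kappa$
\item for every family $(S_i)_{i < \kappa}$ with $S_i \in I_{q_i}$, we
have $\bigcup_{i < \kappa} S_i \in I_p$
\end{enumerate}
\end{definition}

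The worlds $q_i$ are the restricted models described in the
introduction, and $p$ is the common model that receives their
witnesses.

\begin{theorem}
\label{strongcoll}
Suppose that $\fr$ splits. Then every instance of Strong Collection
that follows classically from the first $k$ axioms of $\zf$ is valid in
$M(\fr)$.
\end{theorem}

\begin{proof}
The instance holds at upper worlds by the definition of $C_k$. So let
$p$ be a lower world with
\[
p \Vdash (\forall x \in a)(\exists y)\,\chi(x,y).
\]
By proposition \ref{bounded}, some neighbourhood $N(S,\delta)$ of $p$
forces $(\exists y)\,\chi(x,y)$ for every $x \in a$. Enumerate $a$ as
$(x_i)_{i < \kappa}$, and take $(q_i)_{i<\kappa}$ as in the definition
of splitting.

Each $q_i$ lies in $N(S,\delta)$, so it forces
$(\exists y)\,\chi(x_i,y)$. By proposition \ref{open} we can choose a
set $y_i$, a support $S_i \in I_{q_i}$ and an ordinal $\delta_i$ with
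\[
N(S_i,\delta_i) \Vdash \chi(x_i,y_i).
\]
Let $b := \{ y_i \mid i < \kappa \}$ and
$S^\ast := \bigcup_{i<\kappa} S_i$. Choose $\delta^\ast$ above every
$\delta_i$ and such that $V_{\delta^\ast}$ contains $a$, $b$ and the
parameters of $\chi$.

Since $S^\ast \in I_p$, the class $N(S^\ast,\delta^\ast)$ is a
neighbourhood of $p$. It is included in every $N(S_i,\delta_i)$, so it
forces $\chi(x_i,y_i)$ for all $i < \kappa$. Proposition \ref{bounded}
now shows that $p$ forces both conjuncts of $\both{\chi}{a}{b}$.
\end{proof}

\section{A Definability Lemma}

The following lemma holds for every frame. It allows us to describe the
supports by a formula of set theory. Put
\[
\phi(s,k) := \neg\neg\,\theta(s,k).
\]
We write $\phi(s)$ when the second variable is given our fixed value
$k$. By lemma \ref{coding}, an upper world $\lambda$ forces $\phi(s)$
exactly when $s \in X_\lambda$.

\begin{lemma}
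\label{definable}
Let $p$ be a lower world.
\begin{enumerate}
\item If $\{s\} \in I_p$, then $p \Vdash \phi(s)$.
\item If $p \Vdash (\forall s \in b)\,\phi(s)$, then there is
$S \in I_p$ such that every $X \in \cX$ with $S \subseteq X$ also
satisfies $b \subseteq X$.
\item If $p \Vdash \phi(s)$, then the conclusion of 2 holds for
$b = \{s\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, consider the neighbourhood $N := N(\{s\},\delta)$ of $p$, where
$s,k \in V_\delta$. All its upper worlds force $\theta(s,k)$. If
$v \in N$, then by proposition \ref{nbhd} every neighbourhood of $v$
contains an upper world of $N$. So no $v \in N$ forces
$\neg\theta(s,k)$, and hence $p \Vdash \neg\neg\theta(s,k)$.

For 2, take a neighbourhood $N(S,\delta)$ of $p$, with $S \in I_p$,
that forces $\phi(s)$ for all $s \in b$. Suppose that
$S \subseteq X \in \cX$. By lemma \ref{coding} there is an upper world
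$\lambda > \delta$ with $X_\lambda = X$. It lies in $N(S,\delta)$, so
$b \subseteq X_\lambda$.

For 3, propositions \ref{open} and \ref{bounded} show that $p$ forces
$(\forall t \in \{s\})\,\phi(t)$, and we apply 2.
\end{proof}

\section{The Frame $\mathcal{T}$}
\subsection{Definition}

An \emph{atom} is a finite sequence of ordinals. For an atom $\rho$, let
$\at(\rho)$ be the class of atoms having $\rho$ as an initial segment,
including $\rho$ itself. We think of $\at(\rho)$ as a supply of atoms.
It is a proper class, and its subclasses
$\at(\rho \cat \langle i \rangle)$, for ordinals $i$, are pairwise
disjoint.

A \emph{word} is a finite sequence of atoms. Sequences are functions on
natural numbers, so the empty word is $\emptyset$, and a word $t$
properly extends a word $s$ exactly when $s \subsetneq t$.

A \emph{tree} is a set of words that contains $\emptyset$ and is closed
under initial segments. A \emph{branch} of a tree is an infinite
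sequence of atoms whose finite initial segments all lie in the tree. A
tree is \emph{well founded} if it has no branch. The union of two well
founded trees is well founded, because one of the two would have to
contain infinitely many initial segments of any branch of the union.

\begin{definition}
The frame $\mathcal{T}$ has $\cX := V$. Its lower worlds are the pairs
$p = (T,\rho)$, where $T$ is a well founded tree and $\rho$ is an atom.
For such $p$ put
\[
A_p := \{ t \cat u \mid t \in T \text{ and } u
\text{ is a word with all entries in } \at(\rho) \}.
\]
A set $S$ belongs to $I_p$ if there is a well founded tree $T'$ with
$S \subseteq T' \subseteq A_p$.
\end{definition}

Both conditions on frames are clearly satisfied. The class $A_p$
includes $T$, and is closed under initial segments and under appending
an atom from $\at(\rho)$. In particular it is a proper class.

\begin{proposition}
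\label{treeclass}
Let $p$ be a lower world of $M(\mathcal{T})$.
\begin{enumerate}
\item $p \Vdash \phi(s)$ if and only if $s \in A_p$.
\item If $p \Vdash (\forall s \in b)\,\phi(s)$, then $b$ is a subset of
a well founded tree.
\end{enumerate}
\end{proposition}

\begin{proof}
If $s \in A_p$, then the initial segments of $s$ form a finite tree
inside $A_p$. So $\{s\} \in I_p$, and $p \Vdash \phi(s)$ by part 1 of
lemma \ref{definable}. The other assertions follow from parts 3 and 2
of that lemma, taking $X := S$.
\end{proof}

\subsection{Splitting the Supply of Atoms}

\begin{lemma}
\label{splits}
The frame $\mathcal{T}$ splits.
\end{lemma}

\begin{proof}
Let $p = (T,\rho)$, $S \in I_p$ and $\kappa$ be given. Choose a well
founded tree $T'$ with $S \subseteq T' \subseteq A_p$. For $i < \kappa$
put
\[
\rho_i := \rho \cat \langle i \rangle, \qquad q_i := (T',\rho_i).
\]
Since $T' \subseteq A_{q_i}$, we have $S \in I_{q_i}$. Since
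$T' \subseteq A_p$ and $\at(\rho_i) \subseteq \at(\rho)$, we also have
$A_{q_i} \subseteq A_p$.

Now let $S_i \in I_{q_i}$ for each $i < \kappa$, and choose well
founded trees $T_i$ with $S_i \subseteq T_i \subseteq A_{q_i}$. Then
\[
T^\ast := T' \cup \bigcup_{i < \kappa} T_i
\]
is a tree inside $A_p$ that includes every $S_i$. We have to show that
it is well founded.

Suppose that $f$ is a branch of $T^\ast$. As $T'$ is well founded, some
initial segment $s$ of $f$ lies outside $T'$. If $s \in T_i$, then
$s \in A_{q_i} \setminus T'$, so the last entry of $s$ belongs to
$\at(\rho_i)$. These supplies are pairwise disjoint, so there is exactly
one $i$ with $s \in T_i$.

Any longer initial segment of $f$ also lies outside $T'$, and so
belongs to some $T_j$. Then $s \in T_j$, and hence $j = i$. This makes
$f$ a branch of the well founded tree $T_i$, which is impossible.
\end{proof}

\section{Failure of the Relation Reflection Scheme}

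\begin{theorem}
\label{main}
Let $\sigma$ be any sentence such that $\zf + \vhod + \sigma$ is
consistent. Then there are an instance of $\rrs$ and an instance of
$\rdc$ that are not provable in $\czf + \sigma$.
\end{theorem}

Before giving the proof, we draw the consequences announced in the
introduction.

\begin{corollary}
Suppose that $\zf$ is consistent.
\begin{enumerate}
\item $\czf$ does not prove $\rrs$.
\item Neither $\czf + \dc$ nor $\czf + \pax$ proves $\rdc$.
\item Both statements remain true after adding Power Set, the axiom of
choice, excluded middle for bounded formulae, and any finite number of
further theorems of $\zfc$.
\item Neither $\rrs$ nor $\rdc$ is finitely axiomatisable over $\czf$.
\end{enumerate}
\end{corollary}

\begin{proof}
The constructible universe satisfies $\zfc + \vhod$, so the theorem
applies whenever $\sigma$ is a finite conjunction of theorems of
$\zfc$. Each of $\dc$, $\pax$, Power Set and the axiom of choice is a
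single such theorem. So is $(\forall x,y)\,(x \in y \vee \neg\, x \in y)$.
Applied to $\emptyset$ and $\{ z \in \{\emptyset\} \mid \chi \}$, this
sentence gives excluded middle for every bounded $\chi$. This proves 1,
2 and 3.

For 4, $\zfc$ proves $\czf + \rrs + \rdc$. A finite axiomatisation of
either scheme would therefore consist of theorems of $\zfc$, and we
could take $\sigma$ to be their conjunction.
\end{proof}

\paragraph{Proof of theorem \ref{main}}

Adding theorems of $\zf$ as conjuncts of $\sigma$ does not affect the
hypothesis, so we may assume that $\sigma$ is as in section
\ref{upper}. Recall that $\phi(s,k)$ is $\neg\neg\theta(s,k)$, and put
\begin{eqnarray*}
\beta(k) & := & (\exists z)(\forall s)\,(\phi(s,k) \rightarrow s \in z) \\
\psi(s,t,k) & := & s \subsetneq t \;\vee\; \beta(k).
\end{eqnarray*}
Here $s \subsetneq t$ is the bounded formula
$s \subseteq t \wedge \neg\, s = t$. The disjunct $\beta$ serves to make
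the relation trivial at upper worlds. Consider the sentence
\begin{multline}
\label{instance}
(\forall k)\,\Bigl(\ser(\phi,\psi) \wedge \phi(\emptyset,k) \;\rightarrow \\
(\exists b)\,\bigl(\emptyset \in b \wedge
(\forall s \in b)\,(\phi(s,k) \wedge (\exists t \in b)\,\psi(s,t,k))\bigr)\Bigr).
\end{multline}
Over $\czf$ it follows from the instance of $\rrs$ for $\phi$ and
$\psi$, by taking $a = \{\emptyset\}$. It also follows from the
corresponding instance of $\rdc$, by taking $b$ to be the range of the
sequence. So it suffices to show that $\czf + \sigma$ does not prove
\eqref{instance}.

Suppose that we have a derivation. Since $\sigma$ includes Power Set,
we may assume that it does not use Subset Collection, by section
\ref{theories}. It uses finitely many instances of Strong Collection,
all of which are theorems of $\zf$. Choose a natural number $k$ so large
that lemma \ref{coding} holds and these instances follow from the first
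$k$ axioms of $\zf$.

We now work in $\zf + \vhod + \sigma$ and form $M(\mathcal{T})$ with
this value of $k$. By theorems \ref{sound} and \ref{strongcoll} and
lemma \ref{splits}, every axiom used in the derivation is valid. Hence
\eqref{instance} is valid by proposition \ref{logic}. We instantiate
its outer quantifier with our chosen $k$.

\begin{lemma}
\label{serial}
In $M(\mathcal{T})$ the following hold.
\begin{enumerate}
\item Every upper world forces $\beta$, and no lower world does.
\item Every world forces $\ser(\phi,\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, at an upper world $\lambda$ we can take $z := X_\lambda$, which
belongs to $V_\lambda$ by the definition of $U_k$. If a lower world $q$
forced $\beta$ with witness $z$, then proposition \ref{treeclass} would
give $A_q \subseteq z$. But $A_q$ is a proper class.

For 2, suppose that $w \Vdash \phi(s)$. We need $t \in D_w$ such that
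$w \Vdash \phi(t) \wedge \psi(s,t)$. If $w$ is an upper world, then
$t := s$ works by part 1. If $w$ is a lower world $(T,\rho)$, then
$s \in A_w$. Let $t$ be the word $s$ followed by the atom $\rho$. Then
$t \in A_w$, so $w \Vdash \phi(t)$, and $w \Vdash s \subsetneq t$ by
proposition \ref{absolute}.
\end{proof}

Let $p$ be any lower world. It forces $\ser(\phi,\psi)$ by the lemma,
and it forces $\phi(\emptyset)$ because $\emptyset \in A_p$. By
\eqref{instance} there is a set $b$ with $\emptyset \in b$ such that
\begin{eqnarray*}
p & \Vdash & (\forall s \in b)\,\phi(s) \\
p & \Vdash & (\forall s \in b)(\exists t \in b)\,(s \subsetneq t \vee \beta).
\end{eqnarray*}
By the first line and proposition \ref{treeclass}, $b$ is a subset of a
well founded tree. By the second line, and because $p$ does not force
$\beta$, every word in $b$ has a proper extension in $b$. Starting from
$\emptyset$ we can therefore choose a strictly increasing sequence of
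words in $b$. Its union is a branch of that tree.

We have derived a contradiction in $\zf + \vhod + \sigma$, which was
assumed to be consistent. \qed

\begin{remark}
\label{doubleneg}
The theorem still holds if we add to $\czf + \sigma$ all sentences
$\neg\neg\tau$ where $\tau$ is a theorem of $\zf + \sigma$. A
derivation uses only finitely many of them, and for large $k$ the
corresponding sentences $\tau$ hold at every upper world. By part 3 of
proposition \ref{nbhd} no world then forces $\neg\tau$, so
$\neg\neg\tau$ is valid.
\end{remark}

\section{Failure of Strong Collection}
\label{reals}

A different frame separates the collection schemes. Let $\czfc$ be the
theory obtained from $\czf$ by removing Strong Collection and Subset
Collection, and adding Collection, Replacement and Power Set.

\begin{theorem}
\label{second}
Let $\sigma$ be any sentence such that $\zf + \vhod + \sigma$ is
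consistent. Then $\czfc + \sigma$ proves neither the scheme of Strong
Collection nor the scheme of Subset Collection.
\end{theorem}

Let $\cJ$ be the set of nonempty open intervals of $\mathbb{R}$ with
rational endpoints. For $r \in \mathbb{R}$ put
$\cJ_r := \{ J \in \cJ \mid r \in J \}$. The frame $\mathcal{R}$ has
\[
P := \mathbb{R}, \qquad
I_r := \{ S \subseteq \cJ_r \mid S \text{ is finite} \}, \qquad
\cX := \{ \cJ_r \mid r \in \mathbb{R} \}.
\]
For $S \in I_r$, the lower worlds in $N(S,\delta)$ form an open interval
$O_S$ around $r$, namely the intersection of the members of $S$, with
$O_\emptyset = \mathbb{R}$. So by proposition \ref{open}, the reals
forcing a given sentence form an open set.

\begin{lemma}
\label{realbounded}
In $M(\mathcal{R})$, a real $r$ forces $(\forall x \in a)\,\chi(x)$ if
and only if there is $J \in \cJ_r$ such that $r' \Vdash \chi(x)$ for all
$r' \in J$ and $x \in a$.
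\end{lemma}

\begin{proof}
The forward direction follows from proposition \ref{bounded}.

Conversely, for each $r' \in J$ and $x \in a$, choose
$S_{r',x} \in I_{r'}$ and $\delta_{r',x}$ with
$N(S_{r',x},\delta_{r',x}) \Vdash \chi(x)$. Take $\delta$ above all the
$\delta_{r',x}$, with $a$ and the parameters in $V_\delta$. An upper
world $\lambda \in N(\{J\},\delta)$ has $X_\lambda = \cJ_{r'}$ for some
$r' \in J$, and so lies in $N(S_{r',x},\delta_{r',x})$ for every
$x \in a$. Thus $N(\{J\},\delta)$ forces $\chi(x)$ for every $x \in a$,
and proposition \ref{bounded} applies.
\end{proof}

\paragraph{Proof of theorem \ref{second}}

Again we may assume that $\sigma$ is as in section \ref{upper}. Let
$\xi(x,y)$ be the formula
$\phi(y,k) \wedge \langle x,y \rangle \in e$, with the second conjunct
written as a bounded formula. Strong Collection and Subset Collection
each imply
\begin{equation}
\label{instancetwo}
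(\forall k,e,a,b)\,\bigl((\forall x \in a)(\exists y \in b)\,\xi(x,y)
\rightarrow (\exists d)\,(\both{\xi}{a}{d})\bigr).
\end{equation}
Suppose that $\czfc + \sigma$ derives \eqref{instancetwo}. Choose $k$ so
large that lemma \ref{coding} holds and the instances of Collection and
Replacement in the derivation follow from the first $k$ axioms of $\zf$.
These instances hold at the upper worlds of $M(\mathcal{R})$. We check
them at a lower world $r$.

For Collection, suppose that
$r \Vdash (\forall x \in a)(\exists y)\,\chi(x,y)$, and take $J$ from
lemma \ref{realbounded}. For each $r' \in J$ and $x \in a$ choose a set
$y$ with $r' \Vdash \chi(x,y)$, and let $b$ be the set of these
choices. The lemma then gives
$r \Vdash (\forall x \in a)(\exists y \in b)\,\chi(x,y)$.

For Replacement, suppose that
$r \Vdash (\forall x \in a)(\exists ! y)\,\chi(x,y)$, and again take $J$
from the lemma. Fix $x \in a$. Since equality is interpreted as
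identity, for each $r' \in J$ there is exactly one $y$ with
$r' \Vdash \chi(x,y)$. This $y$ is a locally constant function of $r'$.
As $J$ is connected, it has a constant value $y_x$. With
$b := \{ y_x \mid x \in a \}$, the lemma shows that $r$ forces
$\both{\chi}{a}{b}$.

Together with theorem \ref{sound}, this shows that \eqref{instancetwo}
is valid. Instantiate it with our chosen $k$, with $a := \omega$ and
$b := \cJ$, and with
\[
e := \{ \langle n,J \rangle \in \omega \times \cJ \mid
J \text{ has length less than } 2^{-n} \}.
\]
Every real $r$ lies in arbitrarily short intervals $J \in \cJ$, and it
forces $\phi(J)$ for each of these by lemma \ref{definable}. So by lemma
\ref{realbounded} every real forces the hypothesis of
\eqref{instancetwo}.

Fix a real $r$. There is then a set $d$ such that $r$ forces
$\both{\xi}{\omega}{d}$. By the first conjunct, $d$ contains
arbitrarily short intervals. By the second,
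$r \Vdash (\forall J \in d)\,\phi(J)$. So lemma \ref{definable} gives
$S \in I_r$ such that $d \subseteq \cJ_{r'}$ for every $r' \in O_S$.
Thus every interval in $d$ includes the nonempty open interval $O_S$.
This is a contradiction in $\zf + \vhod + \sigma$. \qed

\section{Conclusion}
\subsection{What the independence of $\rrs$ means}

Over $\zf$, the schemes of Collection, Strong Collection and relation
reflection are all available, and there is no need to distinguish $\dc$
from $\rdc$. Constructively each distinction is real. The separations
are not explained by proof theoretic weakness, since by remark
\ref{doubleneg} $\rrs$ stays unprovable in a theory containing the
double negation of every theorem of $\zfc$.

The result also bears on coinduction. For the formulae in the proof of
theorem \ref{main}, consider the operator on classes
\[
\Gamma(Y) := \{ s \mid \phi(s) \wedge (\exists t \in Y)\,\psi(s,t) \}.
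\]
The usual candidate for its largest fixed point is the union of all
sets $b$ with $b \subseteq \Gamma(b)$. A lower world of
$M(\mathcal{T})$ forces that $\{ s \mid \phi(s) \}$ is a fixed point
containing $\emptyset$, but does not force that $\emptyset$ belongs to
this union. So the standard construction of coinductive classes cannot
be justified in $\czf$ alone, or with the help of Power Set and choice.

\subsection{Further Work}

We have not settled whether $\izf$ proves $\rrs$. This is closely
related to the question, recorded in \cite{lubarsky05}, of whether
Collection implies Reflection over the other axioms of $\izf$. Theorem
\ref{main} allows any finite number of instances of Separation, but the
unprovable instance of $\rrs$ depends on them. Our models satisfy
excluded middle for bounded formulae, which with full Separation yields
$\zf$, so a countermodel for $\izf$ would have to be of a different
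kind.

The hypothesis $\vhod$ was used to make choices and to define an
arbitrary set in suitable upper worlds. We do not know whether theorem
\ref{main} holds for every sentence consistent with $\zf$.

\end{document}
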